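\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Oh}{\mathcal O}
\newcommand{\gog}{\mathfrak g}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{example}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
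\numberwithin{equation}{section}

\begin{document}

\title{The Hilbert series of weighted flag varieties \\ by cancellation of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Qureshi--Szendr\H{o}i formula for the
Hilbert series of a weighted flag variety, assuming neither the Borel--Weil
theorem nor the Weyl character formula. The main step is to write the Casimir
operator in one way for each set of positive roots; the resulting traces
cancel in pairs because $\tr(xy)=\tr(yx)$. The proof covers all gradings,
including those for which the formula takes the form $0/0$.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove from first principles the formula of
Qureshi and Szendr\H{o}i \cite[(3.2)]{QS} for the Hilbert series of a weighted
flag variety. These varieties, introduced by Grojnowski and
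Corti--Reid~\cite{CR}, are obtained by changing the grading on the cone over
a flag variety $\Si\subset\PP V_\lam$. They serve as ambient spaces for
polarised varieties of high codimension, and their Hilbert series are used to
select candidate examples. For an explicit form of the formula in type $A$
see Ovcharenko~\cite{Ov}, and for the unweighted case see
Gross--Wallach~\cite{GW}.

The proof in \cite{QS} quotes the Borel--Bott--Weil theorem and the Weyl
character formula, and then sums a geometric series. That deduction is short,
but the difficulty lies in the two quoted theorems, and some proof of the
character formula cannot be avoided (Remark~\ref{rmk:converse}). What we
simplify is the complete argument. We keep the geometric series and replace
the two theorems by the following observations.
\begin{enumerate}
\item Consider the functions of degree $m$ on the cone with its vertex
removed. The dual of this space is generated by evaluation at a single point,
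which is a highest weight vector. We need nothing more about it, not even
irreducibility.
\item Let $M$ be such a module. Each coefficient of the product of $\ch M$
with the Weyl denominator is an alternating sum of dimensions of weight spaces
placed at the vertices of a cube. Root vectors act along the edges. The
Casimir operator expresses a multiple of each dimension as a sum of traces
over the adjacent edges, and every edge is counted twice with opposite signs.
\end{enumerate}

The closest earlier argument is Freudenthal's proof of the character
formula \cite{Fr}, \cite[Lecture 25]{FH}, from which we take the idea of
tracing the Casimir operator over weight spaces. There the traces are
evaluated along root strings, which gives a recursion for the multiplicities,
and the recursion is then converted into a second order differential equation.
Here the traces are never evaluated, and all three steps disappear. The other
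standard algebraic proof, due to Bernstein--Gelfand--Gelfand \cite{BGG} and
simplified by Kac \cite[\S10.4]{Kac} (see also \cite[\S26]{Et}), expands the
character in characters of Verma modules. We share its final comparison of
lengths, but need no infinite-dimensional modules and no such expansion. Nor
do we need complete reducibility, Weyl's integration formula, or the fixed
point formula and vanishing theorem of the geometric proof~\cite{AB}.

The cube is also familiar: it indexes a basis of the exterior algebra in
Kostant's work on Lie algebra cohomology \cite{Ko61}, and a basis of the spin
module. Our cancellation can be viewed as the supertrace of the formula for
the square of the Dirac operator \cite{Pa,Ko99}, obtained without constructing
that operator or squaring it. Observation~1 is the usual argument for the
universal property of Weyl modules \cite[II.2.13]{Ja}. Our contribution is the
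direct cancellation in observation~2, which we have not seen in this form, and
the resulting short route to the Hilbert series.

Section~\ref{sec:def} lists the basic facts that we assume.
Section~\ref{sec:main} contains the whole proof, with the formula stated as
Theorem~\ref{thm:main}. Section~\ref{sec:ex} gives two illustrations.

\section{Definitions and conventions}\label{sec:def}

\subsection{Representation theory}
Let $G$ be a connected reductive group over $\CC$, with Lie algebra $\gog$,
maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. Put
$\Lam_W=\Hom(T,\CC^*)$, with dual lattice $\Lam_W^*$ and pairing
$\pair{\ }{\ }$. Let $\nabla_+$ be the set of roots of $B$ and $\rho$ half
their sum. We write $\eta\le\ka$ if $\ka-\eta$ is a sum of positive roots,
possibly empty, and $(-1)^w$ for the sign of $w\in W$.

The trace form of a faithful representation is a nondegenerate invariant form
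on $\gog$. It induces a $W$-invariant Euclidean inner product $(\ ,\ )$ on
$\Lam_W\otimes\RR$. A vector $\nu$ is dominant if $(\nu,\al)\ge0$ for all
$\al\in\nabla_+$, and strictly dominant if all these inequalities are strict.

We work in the Laurent polynomial ring $\ZZ[\frac12\Lam_W]$, with monomials
$e^\eta$. An element is alternating if each $w\in W$ multiplies it by
$(-1)^w$; an example is
\[
A(\nu)=\sum_{w\in W}(-1)^we^{w\nu}.
\]
For a finite-dimensional $G$-module $M$ with weight spaces $M[\eta]$, put
$\ch M=\sum_\eta\dim M[\eta]\,e^\eta$. This is $W$-invariant, because the
normaliser of $T$ permutes the weight spaces. We call $M$ a highest weight
module of weight $\ka$ if it is generated by a nonzero $B$-eigenvector of
weight $\ka$. It is not required to be irreducible.

We use the following basic facts; see for instance
\cite[\S\S10.2, 10.3, 20.2, 22.1]{Hu}.
\begin{enumerate}
\item[(a)] The reflection $s_\al$ in a simple root $\al$ permutes
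$\nabla_+\setminus\{\al\}$. Hence $2(\rho,\al)=(\al,\al)$.

\item[(b)] Every $W$-orbit contains exactly one dominant vector. Its
stabiliser is trivial if it is strictly dominant, and contains a reflection
otherwise. Hence an alternating element is determined by its coefficients at
strictly dominant exponents. For strictly dominant $\nu$, the only such term
of $A(\nu)$ is $e^\nu$.

\item[(c)] A highest weight module $M$ of weight $\ka$ is spanned by the
vectors obtained from its generator by applying negative root vectors. Hence
all its weights are $\le\ka$, and $\dim M[\ka]=1$. In particular
$s_\al\ka\le\ka$ for each simple root $\al$, so $\ka$ is dominant.

\item[(d)] For $\al\in\nabla_+$ choose $x_\al\in\gog_\al$ and
$y_\al\in\gog_{-\al}$ pairing to $1$ under the invariant form, and let $h_i$
be an orthonormal basis of the Lie algebra of $T$. On $M[\eta]$, the
operators $[x_\al,y_\al]$ and $\sum h_i^2$ are the scalars $(\eta,\al)$ and
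$|\eta|^2$. The Casimir operator
\[
\Omega=\sum_ih_i^2+\sum_{\al\in\nabla_+}(x_\al y_\al+y_\al x_\al)
\]
is built from dual bases of $\gog$, and so commutes with $G$.
\end{enumerate}

\subsection{Algebraic geometry}
Let $V_\lam$ be the irreducible $G$-module with highest weight $\lam$ and
highest weight vector $v$. The flag variety is the closed orbit
$\Si=G[v]\subset\PP V_\lam$, and $Y=\CC^*Gv\subset V_\lam\setminus\{0\}$ is
its cone without the vertex. Scalar multiplication grades the regular
functions on $Y$:
\[
\Oh(Y)=\bigoplus_{m\in\ZZ}R_m,\qquad R_m=H^0(\Si,\Oh_\Si(m)).
\]
Since $\Si$ is projective, each $R_m$ is a finite-dimensional $G$-module.

Fix $\mu\in\Lam_W^*$ and $u\in\ZZ$ with
\begin{equation}\label{eq:pos}
\pair{w\lam}{\mu}+u>0\quad\text{for all }w\in W.
\end{equation}
The weighted flag variety $w\Si=w\Si(\mu,u)$ is the quotient of $Y$ by the
$\CC^*$-action $\ep\cdot q=\ep^u\mu(\ep)q$. A function $f$ has weighted
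degree $n$ if $f(\ep\cdot q)=\ep^nf(q)$. The sections of $\Oh_{w\Si}(n)$ over
an open set are the regular functions of weighted degree $n$ on its preimage
in $Y$. As in \cite{QS}, the polarisation is $D=\Oh_{w\Si}(1)$, with $nD$
standing for $\Oh_{w\Si}(n)$, and the Hilbert series is
\[
P_{w\Si}(t)=\sum_{n\ge0}\dim H^0(w\Si,\Oh_{w\Si}(n))\,t^n.
\]
We do not assume that $w\Si$ is well-formed.

\section{Weighted flag varieties}\label{sec:main}

\subsection{Characters of highest weight modules}
For $S\subset\nabla_+$ put $\rho_S=\rho-\sum_{\al\in S}\al$, so that the Weyl
denominator expands as
\[
\delta=\prod_{\al\in\nabla_+}(e^{\al/2}-e^{-\al/2})
      =\sum_{S\subset\nabla_+}(-1)^{|S|}e^{\rho_S}.
\]
We begin with the denominator identity and its usual proof.

\begin{prop}\label{prop:den}
We have $\delta=A(\rho)$. Equivalently, every function $\phi$ on
$\frac12\Lam_W$ satisfies
\begin{equation}\label{eq:den}
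\sum_{S\subset\nabla_+}(-1)^{|S|}\phi(\rho_S)=\sum_{w\in W}(-1)^w\phi(w\rho).
\end{equation}
\end{prop}
\begin{proof}
By (a), $\delta$ is alternating. By (b), it is enough to show that
$\rho_S=\rho-\be$ is strictly dominant only for $S=\emptyset$. If it is
strictly dominant, then for each simple root $\al$ the integer
$2(\be,\al)/(\al,\al)$ is less than $1$ by (a), so $(\be,\al)\le0$. As $\be$
is a sum of simple roots, $(\be,\be)\le0$, and so $S=\emptyset$.
\end{proof}

\begin{prop}\label{prop:char}
Every finite-dimensional highest weight module $M$ of weight $\ka$ satisfies
$\delta\ch M=A(\ka+\rho)$.
\end{prop}
\begin{proof}
For $S\subset\nabla_+$ put
\[
L_S=\sum_{\al\in\nabla_+\setminus S}y_\al x_\al+\sum_{\al\in S}x_\al y_\al .
\]
On $M[\eta]$, the operator $x_\al y_\al+y_\al x_\al$ equals both
$2y_\al x_\al+(\eta,\al)$ and $2x_\al y_\al-(\eta,\al)$. Using the first form
for $\al\notin S$ and the second for $\al\in S$, we get
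\begin{equation}\label{eq:cas}
\Omega=|\eta|^2+2(\eta,\rho_S)+2L_S=|\eta+\rho_S|^2-|\rho_S|^2+2L_S
\quad\text{on }M[\eta].
\end{equation}
Since $L_\emptyset$ kills the generator, $\Omega$ acts on it, and hence on all
of $M$, by the scalar $c=|\ka+\rho|^2-|\rho|^2$.

Fix $\nu\in\frac12\Lam_W$ and put $E_S=M[\nu-\rho_S]$, which may be zero. The
coefficient of $e^\nu$ in $\delta\ch M$ is $a_\nu=\sum_S(-1)^{|S|}\dim E_S$.
The trace of \eqref{eq:cas} on $E_S$ reads
\begin{equation}\label{eq:vertex}
\bigl(c-|\nu|^2+|\rho_S|^2\bigr)\dim E_S=2\tr(L_S\,|\,E_S).
\end{equation}
For $\al\notin S$, the operator $x_\al$ maps $E_S$ to $E_{S\cup\{\al\}}$ and
$y_\al$ maps back. Therefore
\[
\tr(y_\al x_\al\,|\,E_S)=\tr(x_\al y_\al\,|\,E_{S\cup\{\al\}}).
\]
These are the $\al$-terms in the traces of $L_S$ and of $L_{S\cup\{\al\}}$. So
when we multiply \eqref{eq:vertex} by $(-1)^{|S|}$ and sum over $S$, all terms
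on the right cancel in pairs. Applying \eqref{eq:den} to the left side, and
then once more to $a_\nu$, we obtain
\begin{equation}\label{eq:sphere}
\begin{split}
0&=\sum_{w\in W}(-1)^w\bigl(c-|\nu|^2+|w\rho|^2\bigr)\dim M[\nu-w\rho]\\
 &=\bigl(|\ka+\rho|^2-|\nu|^2\bigr)\,a_\nu .
\end{split}
\end{equation}

Now let $\nu$ be strictly dominant with $a_\nu\ne0$. By (c), $\ka+\rho-\nu$ is
a sum of positive roots and $\ka+\rho+\nu$ is strictly dominant. By
\eqref{eq:sphere} these two vectors are orthogonal, so $\nu=\ka+\rho$. Also
$a_{\ka+\rho}=1$ by (c). Since $\delta\ch M$ is alternating, the claim follows
from~(b).
\end{proof}

\subsection{Hilbert series formula}
We can now prove the formula of Qureshi and Szendr\H{o}i.

\begin{theorem}\label{thm:main}
For every $(\mu,u)$ satisfying \eqref{eq:pos},
\begin{equation}\label{eq:main}
P_{w\Si}(t)=
\frac{\displaystyle\sum_{w\in W}(-1)^w
      \frac{t^{\pair{w\rho}{\mu}}}{1-t^{\pair{w\lam}{\mu}+u}}}
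     {\displaystyle\sum_{w\in W}(-1)^wt^{\pair{w\rho}{\mu}}}.
\end{equation}
If no root vanishes on $\mu$, the denominator is nonzero and the equality
holds as written. For arbitrary $\mu$, it holds with the division performed
first. That is,
\begin{equation}\label{eq:NQ}
\frac1{A(\rho)}\sum_{w\in W}\frac{(-1)^we^{w\rho}}{1-ze^{w\lam}}=\frac NQ,
\qquad Q=\prod_{\eta\in W\lam}(1-ze^\eta),
\end{equation}
for a polynomial $N\in\ZZ[\Lam_W][z]$, and $P_{w\Si}(t)$ is obtained from
$N/Q$ by the substitution $e^\eta\mapsto t^{\pair{\eta}{\mu}}$,
$z\mapsto t^u$.
\end{theorem}
\begin{proof}
Let $M_m$ be the dual of $R_m$. Evaluation at a point $q\in Y$ is an element
$\ev_q\in M_m$, and
\begin{equation}\label{eq:ev}
g\ev_q=\ev_{gq},\qquad \ev_{aq}=a^m\ev_q\qquad(g\in G,\ a\in\CC^*).
\end{equation}
The $\ev_q$ span $M_m$, because a function vanishing at every point is zero.
Since $Y=\CC^*Gv$, it follows that $\ev_v$ generates $M_m$, and $B$ acts on
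$\ev_v$ by the character $m\lam$. Thus $M_m$, if nonzero, is a highest weight
module of weight $m\lam$. For $m\ge0$ it is nonzero, as $R_m$ contains the
$m$-th powers of linear forms. Put $H=\sum_{m\ge0}z^m\ch M_m$.
Proposition~\ref{prop:char} gives
\begin{equation}\label{eq:H}
\delta H=\sum_{m\ge0}z^mA(m\lam+\rho)
        =\sum_{w\in W}\frac{(-1)^we^{w\rho}}{1-ze^{w\lam}}.
\end{equation}
Hence $\delta QH$ is a polynomial in $z$. So is $N=QH$, because
$\ZZ[\frac12\Lam_W]$ is a domain. This proves \eqref{eq:NQ}, with $N/Q=H$.

It remains to compare the two gradings. By \eqref{eq:ev}, the summand of $R_m$
dual to $M_m[\eta]$ has weighted degree $n=\pair{\eta}{\mu}+mu$. Choose $w$
so that $\pair{\al}{w^{-1}\mu}\le0$ for all $\al\in\nabla_+$. If
$M_m[\eta]\neq0$, then $w^{-1}\eta\le m\lam$, so
\[
n=\pair{w^{-1}\eta}{w^{-1}\mu}+mu\ \ge\ m\bigl(\pair{w\lam}{\mu}+u\bigr).
\]
Choosing $w$ so that all $\pair{\al}{w^{-1}\mu}\ge0$ gives the reverse
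inequality for that $w$. By \eqref{eq:pos}, we conclude that $n\ge m$ when
$m\ge0$, and $n<0$ when $m<0$. So only $m\geq0$ contributes to $P_{w\Si}$, the
substitution can be made term by term in $H$, and it turns $H$ into
$P_{w\Si}(t)$. By \eqref{eq:pos} it sends $Q$ to a nonzero polynomial, which
proves the assertion for arbitrary $\mu$.

Finally, if no root vanishes on $\mu$, no factor of the product
$\delta=A(\rho)$ is sent to zero. Substituting in \eqref{eq:H} and dividing
gives \eqref{eq:main} as written.
\end{proof}

\begin{rmk}
The interpretation \eqref{eq:NQ} is needed in practice, since \eqref{eq:main}
reads $0/0$ whenever a root vanishes on $\mu$. This happens for $\mu=0$, and
for both Calabi--Yau examples of \cite{QS}. In the notation there,
$3\al_1+2\al_2$ vanishes on $2\be_1-3\be_2$, and $e_3-e_4$ vanishes on
$(2,1,0,0,-1,-2)$.
\end{rmk}

\begin{rmk}
The Borel--Weil description of $R_m$ is a consequence of the proof. For
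$m\ge0$, the evaluation argument applies to any nonzero submodule
$R'\subset R_m$, so Proposition~\ref{prop:char} gives $\dim R'=\dim R_m$.
Hence $R_m$ is irreducible, and $R_m\cong V_{m\lam}^*$. Taking for $R'$ the
restrictions of polynomials of degree $m$, we see that $\bigoplus_{m\ge0}R_m$
is the homogeneous coordinate ring of $\Si$. Thus \eqref{eq:main} is also the
Hilbert series of that ring with the weighted grading.
\end{rmk}

\begin{rmk}\label{rmk:converse}
Conversely, \eqref{eq:main} contains the character formula. Fix $\mu$ on which
no root vanishes, clear the denominator, and take $u$ large. The terms with
$m=1$ then lie in a range of degrees disjoint from all the others. Comparing
them shows that $\delta\ch M_1$ and $A(\lam+\rho)$ agree after the substitution
$e^\eta\mapsto t^{\pair{\eta}{\mu}}$. Since this holds for all such $\mu$, the
two are equal.
\end{rmk}

\section{Examples}\label{sec:ex}

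\begin{example}
We display the cancellation in Proposition~\ref{prop:char} for the adjoint
module of $\SL(3)$. The positive roots are $\al_1$, $\al_2$ and
$\theta=\al_1+\al_2=\rho$, normalised to have squared length $2$. Then
$\ka=\rho$ and $c=6$. For $\nu=\rho$, five of the eight spaces $E_S$ are
nonzero.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
S&\emptyset&\{\al_1\}&\{\al_2\}&\{\theta\}&\{\al_1,\al_2\}\\ \hline
\dim E_S&2&1&1&1&1\\
c-|\nu|^2+|\rho_S|^2&6&6&6&4&4\\
\tr(L_S\,|\,E_S)&2+2+2&2+1&2+1&2&1+1
\end{array}
\]
Each column is an instance of \eqref{eq:vertex}. The three edges of the cube at
$\emptyset$ carry trace $2$, and the two edges joining $\{\al_i\}$ to
$\{\al_1,\al_2\}$ carry trace $1$. The last two columns have $\rho_S=0$ and
cancel by \eqref{eq:den}. What remains is $6a_\rho=6(2-1-1)=0$.
\end{example}

\begin{example}
Take $G=\SL(2)$ and $\lam=2\rho$, and put $a=\pair{\rho}{\mu}$, with $u>2|a|$.
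Then \eqref{eq:NQ} becomes
\[
\frac1{e^\rho-e^{-\rho}}
\left(\frac{e^\rho}{1-ze^{2\rho}}-\frac{e^{-\rho}}{1-ze^{-2\rho}}\right)
=\frac{1+z}{(1-ze^{2\rho})(1-ze^{-2\rho})}.
\]
For every such $a$, including $a=0$, we get
\[
P_{w\Si}(t)=\frac{1-t^{2u}}{(1-t^{u-2a})(1-t^u)(1-t^{u+2a})},
\]
as expected for a conic of degree $2u$ in $\PP[u-2a,u,u+2a]$.
\end{example}

\end{document}
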